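# Removing a perturbative crossing with a constant number of XX-couplings

Claude

*Autonomous unpublished manuscript*

## Abstract

Perturbative crossings make the minimum gap of a quantum anneal exponentially small. For a standard family of weighted independent set problems, numerical work has suggested that one non-stoquastic XX-coupling softens such a crossing for some encodings, and that a number of couplings proportional to the system size removes it. We determine the large-size behaviour of this family rigorously. The effect of a catalyst on finitely many qubits is governed by the sign of one explicit function. A constant number of non-stoquastic couplings of constant strength makes the minimum gap asymptotically equal to the gap of the problem Hamiltonian, which no catalyst can exceed. This holds for every fixed weight difference and edge penalty. At the energy scale matching the original numerics, two couplings suffice, while one leaves an exponentially small gap however its strength is tuned. A single stoquastic coupling inside the global optimum also attains the optimal gap, up to a constant factor.

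## I. Introduction

Quantum annealing solves an optimisation problem by deforming a simple Hamiltonian into one whose ground-state encodes the optimum [1]. Polynomial time suffices if the gap above the ground-state stays inverse polynomial [2]. A common obstruction is a perturbative crossing: the driver favours a local optimum, and the ground-state must later tunnel to the global one [3,4].

One remedy is a catalyst made of XX-couplings. All-to-all non-stoquastic catalysts can remove first order transitions in mean-field models [5,6]. Choi proposed lowering the global optimum with stoquastic couplings [7] and raising local optima with non-stoquastic ones. Her analysis of the latter compares the energies of the competing wells, under assumptions supported by analytical and numerical evidence [8].

Feinstein, Fry-Bouriaux, Bose and Warburton [9] studied maximum weighted independent set (MWIS) problems on complete bipartite graphs, with one non-stoquastic coupling inside the local optimum. In their weak gap scaling (WGS) encoding, the optimised gap appeared to close sub-exponentially for up to 13 spins. In their strong gap scaling (SGS) encoding, the scaling barely changed. They left open whether either trend persists. Ghosh et al. [10] later removed such crossings with many-qubit catalysts and found effective XX placements on small graphs. The strongest result we know for two-qubit catalysts on this family is Ref. [11]. It shows numerically, for up to 39 spins, that a linearly growing number of couplings of optimised strength brings the minimum gap close to the problem gap. The number of couplings matters because each one carries a hardware overhead [12,13].

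In this work we reduce that number from linear to constant and prove the gap bound along the whole anneal. We also settle the scaling question of Ref. [9]. The single coupling used there fails at large sizes, but two such couplings, or one of the opposite sign in the other sub-graph, succeed in both encodings.

Our tools are localisation and the harmonic approximation [14], which Manai and Warzel applied to mean-field spins with non-degenerate minima [15]. Here the estimates must also hold through a critical point, where the familiar $n^{-1/3}$ scale [16] appears, and up to the end of the anneal.

Section II describes the model. Section III gives a criterion for success and applies it to three kinds of catalyst, and Section IV discusses its scope. The criterion is proved in Appendices B–E.

## II. Problem Setting

### A. Hamiltonian

Following Ref. [9], we take

$$H(s)=-(1-s)\sum_{i=1}^nX_i+s(1-s)H_c+sH_p,\qquad H_c=\sum_{i<j}J_{ij}X_iX_j, \tag{1}$$

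where $X_i,Z_i$ are Pauli operators. Positive $J_{ij}$ are non-stoquastic. Let $\Delta(s)$ be the difference between the two lowest eigenvalues in the full Hilbert space, and let $\Delta_{\min}=\min_{0\le s\le1}\Delta(s)$. Every catalyst obeys $\Delta_{\min}\le\Delta_p:=\Delta(1)$. The letters $c,C$ denote positive constants independent of $n$ and $s$.

### B. Problem Graph

The graph is complete bipartite, with parts $G_0,G_1$ of sizes $n_0$ and $n_1=n_0+d$. Their total weights, $1+\delta W$ and $1$, are shared equally among their vertices. Let $\hat N_a=\sum_{i\in G_a}(1+Z_i)/2$. With the normalisation of Ref. [9], and up to a constant,

$$H_p=g\Big[\hat N_0\hat N_1-\frac{1+\delta W}{J_{zz}n_0}\hat N_0-\frac{1}{J_{zz}n_1}\hat N_1\Big],\qquad g=\frac{E_{\rm sc}\,nJ_{zz}}{n_0n_1J_{zz}-1}. \tag{2}$$

We fix $d\ge1$ and arbitrary positive $\delta W$, $J_{zz}$ and $E_{\rm sc}$, and let $n\to\infty$. For large $n$ the optimum is $G_0$, and the cheapest excitation removes one of its vertices. Hence $\Delta_p=g(1+\delta W)/(J_{zz}n_0)=\Theta(n^{-2})$.

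Ref. [9] has $d=1$, with $(\delta W,J_{zz})=(0.37,37.5)$ for WGS and $(0.01,5.33)$ for SGS. For its five-vertex SGS instance, second order perturbation theory places the crossing at $(1-s)/s\approx0.0073E_{\rm sc}$. From the reported crossing at $s=0.9$ we infer an energy scale $E_{\rm sc}\approx15$. Only Theorem 2(a) uses this value.

### C. Spectral Properties

Suppose that $H_c$ acts on a fixed number of qubits. Choose sets $I_a\subset G_a$ of fixed sizes that contain these qubits, with $|I_1|=|I_0|+d$. We call $I=I_0\cup I_1$ the *impurity*. The remaining *bulk* has the same number $m$ of spins on each side.

Split $\hat N_a=N_a+M_a$ into bulk and impurity counts. Put $x_a=N_a/m$ and

$$\lambda=\frac{gs}{1-s},\qquad \gamma=m\lambda,\qquad \alpha_0=\frac{\lambda(1+\delta W)}{J_{zz}n_0},\qquad \alpha_1=\frac{\lambda}{J_{zz}n_1}.$$

Then $K=H(s)/(1-s)$ is exactly

$$K=K_{\rm bulk}+V(\gamma x_1,\gamma x_0)+\lambda M_0M_1-\sum_a\alpha_a\hat N_a, \tag{3}$$

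$$K_{\rm bulk}=-\sum_{i\notin I}X_i+m\gamma x_0x_1,\qquad V(h_0,h_1)=-\sum_{i\in I}X_i+sH_c+h_0M_0+h_1M_1 .$$

Let $U(h_0,h_1)$ be the lowest eigenvalue of $V$. It is simple when $h_0,h_1>0$, by the Perron–Frobenius theorem in the $X$ basis, and also at $s=0$.

A bulk product state with positive amplitudes and occupations $x_0,x_1$ has energy $m\,e(x)$, where

$$e(x)=\gamma x_0x_1-2\beta(x_0)-2\beta(x_1),\qquad \beta(x)=\sqrt{x(1-x)}. \tag{4}$$

For each side define

$$t=\sqrt{x/(1-x)},\qquad h=1/t-t,\qquad \omega=1/t+t=\sqrt{4+h^2},\qquad \xi=2/\omega .$$

A spin with Hamiltonian $-X+h(1+Z)/2$ has ground energy $-t$, occupation $x$, gap $\omega$ and $\langle X\rangle=\xi$.

The minima of $e$ are interior, because $\beta'$ diverges at the boundary. They satisfy $h_0=\gamma x_1$ and $h_1=\gamma x_0$. With $p=t_0t_1$ and $\sigma=t_0+t_1$, these equations become

$$\gamma p\sigma=2(1-p^2),\qquad (t_0-t_1)(\gamma p-2\sigma)=0.$$

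The Hessian has diagonal entries $\omega_a^3/2$ and off-diagonal entry $\gamma$. There is one symmetric solution, and its Hessian is positive definite exactly when $\gamma<\gamma_c=4\sqrt{2+\sqrt5}$. For $\gamma>\gamma_c$ it is a saddle, and there are two further solutions, which are mirror-image minima:

$$p=\frac2{\sqrt{\gamma^2+4}}<p_c=\sqrt5-2,\qquad \sigma=\sqrt{1-p^2},\qquad (t_0-t_1)^2=1-4p-p^2. \tag{5}$$

Their Hessian determinant is

$$2(1-p)(t_0-t_1)^2/p^3. \tag{6}$$

Call the side with larger $t$ *free* ($f$) and the other *blocked* ($b$). Well $a$ is the minimum in which $G_a$ is free. Equation (5) gives

$$\omega_f+\omega_b=\frac{\sigma(1+p)}p,\qquad \omega_b-\omega_f=\frac{(t_f-t_b)(1-p)}p,$$

$$\xi_f-\xi_b=t_f-t_b,\qquad \xi_f\xi_b=\frac{2p}{1-p},\qquad (\xi_f+\xi_b)^2=Y(p):=\frac{(1+p)^3}{1-p}. \tag{7}$$

As $n\to\infty$, $\gamma\to2E_{\rm sc}s/(1-s)$, so the wells separate at $s_c=\gamma_c/(\gamma_c+2E_{\rm sc})$. They have identical bulk energies, and the impurity decides between them. Using the limiting value of $\gamma$, we define the *bias*

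$$B(s)=\frac{U(h_b,h_f)-U(h_f,h_b)}{t_f-t_b},\qquad s_c<s<1. \tag{8}$$

A positive bias favours the global optimum. Without a catalyst, $B=-d$.

Let $H_c^{(a)}$ collect the couplings inside $G_a$, and put $A_a(\alpha)=-\sum_{I_a}X_i+H_c^{(a)}-\alpha M_a$. As $s\to1$, we have $h_f\to0$ and $h_b\to\infty$. Therefore $B(s)$ tends to

$$B(1)=\min A_1(0)-\min A_0(0), \tag{9}$$

where $\min$ denotes the lowest eigenvalue.

## III. XX-Catalysts

**Theorem 1.** *Let the number, placement and strengths of the couplings be independent of $n$.*

*(a) Suppose that $\inf_{s_c<s<1}B(s)>0$ and that no coupling inside $G_0$ is positive. Then, for large $n$ and all $s$,*

$$\Delta(s)\ge c\,[(1-s)n^{-1/3}+\Delta_p].$$

*If there is no coupling inside $G_0$, then also $\Delta_{\min}/\Delta_p\to1$.*

*(b) If $B(s_1)\le-\eta<0$ for some $s_1\in(s_c,1)$, then $\Delta_{\min}\le e^{-cn}$ for large $n$. Given $s_1$ and $\eta$, neither $c$ nor the threshold on $n$ depends on the strengths of the couplings inside $G_1$.*

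We apply this to $k$ disjoint couplings of strength $J$ in one sub-graph. Put $j=sJ$. Appendix A shows that a coupling shifts the ground energy of two spins in a field $h>0$ by $L=\omega+j-w$, where

$$(w-2j)(w-4/w)=h^2,\qquad w>\max(2,2j). \tag{10}$$

It also shows that

$$B=-d\pm k\,\frac{L_f-L_b}{t_f-t_b}=-d\pm k\,\frac{(1-p)R}{\sigma(1+p)-pR},\qquad R=L_f+L_b+\frac{8j}{w_fw_b}. \tag{11}$$

The upper sign is for couplings in $G_1$ and the lower for $G_0$. The denominator $\sigma(1+p)-pR$ is positive, so the second fraction increases with $R$. The same appendix proves

$$L\le j\xi^2,\qquad 1-|1-j|-h\le L\le\omega-1-|1-j|, \tag{12}$$

$$L\ge j\xi^2-\frac{j^2(1-\xi^2)}{1-j}\qquad(0\le j<1), \tag{13}$$

$$R\ge jY(p)-j^2\,\frac{0.54+p}{1-p}\qquad(0\le j\le0.42). \tag{14}$$

### A. Several Non-Stoquastic Couplings

**Theorem 2.** *For all $\delta W,J_{zz}>0$, each of the following catalysts gives $\Delta_{\min}/\Delta_p\to1$.*

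*(a) For $d=1$ and $E_{\rm sc}=15$: two disjoint couplings of strength $1.49$ inside $G_1$.*

*(b) For any $d$ and $E_{\rm sc}$: any fixed number $k\ge4d/s_c$ of disjoint couplings of strength $0.4$ inside $G_1$.*

*Proof.* By Theorem 1 it suffices to show that $\inf B>0$.

For (b), use $0.54+p\le0.54(1+p)^3$ in (14) to get $R\ge0.78jY$. Then (11) gives $B\ge-d+0.78kj\ge0.24d$.

For (a), we have $j=1.49\sigma/(\sigma+15p)\le1.49/(1+15p)$. We treat three ranges.

*Range 1: $0.17\le p\le p_c$.* Here $j<0.42$. By (11), $B>0$ is equivalent to $R>\sigma(1+p)/(2-p)$. Dividing by $j$ and using (14), it suffices that

$$Y(p)>F(p):=\frac{1.49(0.54+p)}{(1+15p)(1-p)}+\frac{(1+p)(1+15p)}{1.49(2-p)}.$$

The function $Y$ is convex because its Taylor coefficients are positive, and partial fractions show that $F$ is convex. The tangent to $Y$ at $p=0.225$ exceeds $1.884$ at $0.17$ and $2.470$ at $p_c$. On the other hand, $F(0.17)<1.883$ and $F(p_c)<2.469$. This tangent therefore separates $Y$ from $F$ on the closed interval, with a positive margin.

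In the remaining ranges $p\le0.17$. There $j\ge0.415$, $\sigma\ge0.985$, $t_f-t_b\ge0.539$ and $t_f^2\ge0.58$. Consequently

$$h_f=\gamma x_b\le\frac{2p}{t_f^2}\le3.45p,\qquad 1-\xi_f^2\le\frac{h_f^2}4\le3p^2,\qquad \xi_b^2\le4t_b^2\le7p^2. \tag{15}$$

We also have $jp=\sigma(1.49-j)/15\le0.0714$.

*Range 2: $p\le0.17$ and $j\le0.9$.* Use (13) for $L_f$, (12) for $L_b$, the identities (7), and $\sqrt Y\ge1+2p$. This gives

$$B\ge2j(1+2p)-1-\frac{6(jp)^2}{0.539(1-j)}\ge1.738j-0.61-\frac{0.057}{1-j}.$$

The last expression is concave and exceeds $0.01$ at both $j=0.415$ and $j=0.9$.

*Range 3: $0.9\le j<1.49$.* Here $p\le(1.49-j)/13.5<0.044$, so $h_f+j\xi_b^2\le4p$. By (12) and $t_f-t_b\le1$,

$$(t_f-t_b)B\ge1-2|1-j|-0.6(1.49-j)\ge0.02.\qquad\blacksquare$$

### B. A Single Non-Stoquastic Coupling

For the catalyst of Ref. [9], equation (9) gives $B(1)=-|1-J|$. At the end of the anneal, one coupling can at best cancel the advantage that $G_1$ gains from its extra vertex.

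**Theorem 3.** *(a) Let $d=1$ and $E_{\rm sc}>3$. With one coupling inside $G_1$,*

$$\sup_{J\in\mathbb R}\Delta_{\min}\le e^{-cn}\quad\text{for large }n.$$

*(b) For any $d$ and $E_{\rm sc}$, a fixed catalyst consisting of $k<d$ couplings inside $G_1$ leaves an exponentially small gap.*

*Proof.* (a) By (11), $B$ has the sign of $R-\sigma(1+p)$. If $J\le0$, then $R\le0$ by (12), so $B\le-1$.

If $J\ge0$, then $L\le j$, so $w\ge\omega$. Equations (7), (12) and (15) give

$$R\le\omega_f-1-|1-j|+j\xi_b^2+2j\xi_f\xi_b=1-|1-j|+4pj+O\big(p^2(1+j)\big).$$

As $s\to1$, we have $p\sim(1-s)/E_{\rm sc}$ and $\sigma(1+p)=1+p+O(p^2)$. For $J=1$ it follows that

$$R-\sigma(1+p)\le-(1-s)(1-3/E_{\rm sc})+O\big((1-s)^2\big).$$

This is negative at some $s_1$. By continuity, $B(s_1)$ is uniformly negative for $J$ in a neighbourhood of 1. For $J\ge0$ outside that neighbourhood, $|1-sJ|\ge c(1+J)$ when $s$ is near 1. A single further point $s_2$ therefore makes $B(s_2)$ uniformly negative for all these $J$. Theorem 1(b) now applies uniformly in $J$.

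(b) Choose one end of each coupling. Give these qubits independent uniformly random values $X_i=\pm1$, and set the others to $+1$. The mean of $A_1(0)$ is at most $-|I_1|+k$. Hence $B(1)\le k-d<0$, and Theorem 1(b) applies. $\blacksquare$

At $d=1$ and $E_{\rm sc}=15$, the least number of couplings inside the local optimum that removes the crossing is thus exactly two. For general $d$ and fixed $E_{\rm sc}$ it is $\Theta(d)$.

### C. A Single Stoquastic Coupling

One coupling is enough if it lowers the global optimum, in the manner proposed in Ref. [7].

**Theorem 4.** *Let $d=1$ and $\delta W,J_{zz},E_{\rm sc}>0$. One coupling inside $G_0$, of any fixed strength $J\le-2.5/s_c$, gives $\Delta_{\min}\ge c\Delta_p$ for large $n$.*

*Proof.* By (7), $\xi_f^2+\xi_b^2=1+p^2(3+p)/(1-p)\ge1$. Thus (12) gives $R\le j\le-2.5$ for $s>s_c$. By (11),

$$B\ge-1+\frac{2.5(1-p)}{1+3.5p}>0.04\qquad(p\le p_c),$$

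and Theorem 1(a) applies. $\blacksquare$

## IV. Discussion

The first two derivatives of $H(s)$ have norm $O(n)$, so Theorems 2 and 4 give polynomial annealing times [2]. The catalysts require little information. Theorem 2(a) needs four vertices of the local optimum. Theorem 4 needs none if the anneal is repeated, since a random pair lies inside $G_0$ with probability tending to $1/4$.

The bias does not depend on $\delta W$ or $J_{zz}$. Whenever Theorem 1 applies, the WGS and SGS encodings therefore succeed or fail together at large sizes. This is compatible with the contrast seen in Ref. [9], because our proof requires $n\,\delta W\gg1$ and the SGS instances studied there have $n\,\delta W\ll1$.

The results are asymptotic, and we have not estimated the threshold size. They rely on the normalisation (2) and on fixed $d$, which together make the energy difference between the wells of order one. They do not cover several local optima, for which Ref. [11] gives numerical evidence, or the marginal case $\inf B=0$. The instances are classically easy, so no advantage over classical algorithms is claimed.

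## V. Conclusion

On the bipartite MWIS family, a number of XX-couplings independent of the system size turns an exponentially small gap into one that is asymptotically as large as possible. Their strength need not be adjusted to the size, the weight difference or the edge penalty. One non-stoquastic coupling in the local optimum falls short of this at the energy scale matching Ref. [9], and two achieve it.

## Appendix A: Energy of a coupled pair

Consider $-X_1-X_2+jX_1X_2+h(Z_1+Z_2)/2$. The singlet has energy $-j$. In the symmetric $X$ basis the matrix is tridiagonal, with diagonal $(j-2,-j,j+2)$ and off-diagonal entries $h/\sqrt2$.

Write its lowest eigenvalue as $j-w$. It lies below every diagonal entry, so $w>\max(2,2j)$. Eliminating the outer components gives (10), whose left side increases on this range. For $j=0$ we have $w=\omega$, so the shift is $L=\omega+j-w$. Equation (10) can also be written

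$$\omega^2=w^2-2j(w-4/w). \tag{A1}$$

Subtracting the free version of (A1) from the blocked one gives

$$\omega_b^2-\omega_f^2=(w_b-w_f)(\omega_f+\omega_b-R).$$

Since $w_b>w_f$, the last factor is positive, and

$$L_f-L_b=\frac{(\omega_b-\omega_f)R}{\omega_f+\omega_b-R}.$$

Together with (7) and (8), this proves (11).

The uncoupled ground-state, used as a trial state, gives $L\le j\xi^2$. The rest of (12) follows from $0\le w-\max(2,2j)\le h$, which holds because $w-4/w\ge w-2$ in (10).

Now let $0<j<1$. Write $L=j\xi^2-j\varphi$ and $y=w-\omega=j(1-\xi^2+\varphi)$. Concavity of $w-4/w$ in (A1) gives

$$2\omega y+y^2\le2j\,[\omega(1-\xi^2)+y(1+\xi^2)].$$

Equivalently, $4\varphi\le j\xi(1-\xi^2+\varphi)(1+3\xi^2-\varphi)$. Dropping the term in $\varphi^2$ yields

$$\frac\varphi j\le\frac{\xi(1-\xi^2)(1+3\xi^2)}{4(1-j\xi^3)}. \tag{A2}$$

This implies (13), since $\xi\le1$.

For $j\le0.42$, the right side of (A2) is at most $0.27$. Indeed, $\xi+2.454\xi^3-3\xi^5$ is maximal at $\xi^2\approx0.6016$, where it is below $1.08$. Also, (A1) gives $\omega^2/w^2\ge1-2j/\sqrt{27}\ge1-0.385j$. Hence

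$$R\ge j(\xi_f^2+\xi_b^2)-0.54j^2+2j\xi_f\xi_b(1-0.385j),$$

which is (14) by (7).

## Appendix B: Reduction to a continuum problem

From here on, $E_0$ is the lowest eigenvalue of $K$.

**Symmetry.** Let $\mathcal S$ be the space of states invariant under permutations of the bulk spins on each side. An eigenvector orthogonal to $\mathcal S$ has a non-zero antisymmetric part under some transposition. That part is an eigenvector containing a singlet. No term of $K$ couples the two spins, so replacing the singlet by $|{+}{+}\rangle$ lowers the mean energy by exactly 2. All levels outside $\mathcal S$ are therefore at least $E_0+2$.

**Localisation.** For real functions $\chi_i(x)$ with $\sum_i\chi_i^2=1$,

$$K=\sum_i\chi_iK\chi_i+\tfrac12\sum_i[\chi_i,[\chi_i,K]]. \tag{B1}$$

The remainder has entries $-\frac12\sum_i(\chi_i(x)-\chi_i(x'))^2$ between configurations one bulk flip apart. Its norm is $O(\ell^2/m)$ if the $\chi_i$ have Lipschitz constant $\ell$.

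**Lattice form.** Let $\gamma$ be bounded. The last two terms of (3) are then $O(1/m)$, and we omit them. States in $\mathcal S$ are impurity-valued functions $\psi$ on $\{0,1/m,\dots,1\}^2$. Put $\Phi=e-e_{\min}$, and give an edge from $N_a=l$ to $l+1$ the weight $T_l=\sqrt{(l+1)(m-l)}$. Then

$$\langle K-me_{\min}\rangle=\sum_{\rm edges}T_l\,|\psi(x)-\psi(x')|^2+\sum_x\langle\psi,(m\Phi+r_m+V)\psi\rangle, \tag{B2}$$

where $r_m=\sum_a[2m\beta(x_a)-T_{N_a}-T_{N_a-1}]$.

Everywhere, $|r_m|\le4\sqrt m$. On compact interior sets, $T_l=m\beta+O(1)$ and $r_m=r+O(1/m)$, with $r=-\sum_a1/(2\beta(x_a))$. Since $\Phi\ge c$ near the boundary, the potential in (B2) is at least $m\Phi/2-C$.

**Lemma.** *Put $\Lambda=m^{1/5}$. Let $\Omega$ be an open set with $\{m\Phi<c_1\Lambda\}\subset\Omega\subset\{m\Phi<c_2\Lambda\}$ for constants $c_1,c_2>0$. Up to $O(m^{-2/5})$, the two lowest levels of (B2) equal the two lowest Dirichlet levels of*

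$$Q[\Psi]=\int_\Omega\Big[\frac1m\sum_a\beta(x_a)|\partial_a\Psi|^2+\langle\Psi,(m\Phi+r+V)\Psi\rangle\Big]dx .$$

*Proof.* Bumps of width $m^{-1/2}$ near a minimum show that these levels are $O(1)$ in both problems. Normalised states in the corresponding spectral subspaces thus have kinetic energy and $\langle m\Phi\rangle$ of size $O(1)$. Also, $\sqrt\Phi$ is Lipschitz on interior compact sets, because $\Phi$ is smooth and non-negative.

Take $\chi^2+\bar\chi^2=1$, with $\chi$ falling from 1 to 0 as $m\Phi$ rises from $c_1\Lambda/4$ to $c_1\Lambda/2$. The remainder in (B1) has norm $O(1/\Lambda)$. It is supported where $m\Phi\ge c\Lambda$, and low states have weight $O(1/\Lambda)$ there. Its expectation is therefore $O(\Lambda^{-2})$.

Let $\mathcal E$ be either of the two levels, and let $\psi$ be a combination of eigenvectors up to that level. The part $\bar\chi\psi$ has Rayleigh quotient above $\mathcal E$. By (B1), that of $\chi\psi$ is at most $\mathcal E+O(\Lambda^{-2})$.

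Interpolate $m\chi\psi$ linearly on the standard triangulation, obtaining $\Psi$. The kinetic energy changes by a factor $1+O(1/m)$. The $L^2$ distance from $\Psi$ to the piecewise constant interpolant is $O(\|\nabla\Psi\|/m)=O(m^{-1/2})$. Hence the norm and the bounded potential terms change by $O(m^{-1/2})$, while $\langle m\Phi\rangle^{1/2}$ changes by $O(\sqrt{\Lambda/m})$.

Conversely, average a low continuum state over lattice cells. By Cauchy–Schwarz, its kinetic energy grows by at most a factor $1+O(1/m)$. The Poincaré inequality on each cell gives the same remaining estimates.

Both maps are linear and nearly isometric on the low subspaces. Since $\Lambda^{-2}=\sqrt{\Lambda/m}=m^{-2/5}$, the min–max principle completes the proof. $\blacksquare$

## Appendix C: The gap before the end of the anneal

To prove Theorem 1(a), it suffices to establish its bounds along a subsequence of any sequence $(n,s_n)$ with $n\to\infty$ and $s_n<1$. We may therefore assume that $\gamma$ has a limit. Here we treat finite limits and show that the gap is at least $cm^{-1/3}$. This is enough, because $1-s\ge c$ and $m^{-1/3}\gg\Delta_p$.

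We use the harmonic approximation [14] in the following form. Let $f\ge0$ be smooth, with finitely many zeros $y_i$, all non-degenerate, and bounded away from zero at infinity. Let $f_1$ be smooth and bounded. As $\hbar\to0$, each ordered level of $-\hbar\nabla^2+f/\hbar+f_1$ tends to the corresponding level of the direct sum of the oscillators at the $y_i$, shifted by $f_1(y_i)$. Dirichlet walls many oscillator lengths from the $y_i$ do not alter these limits: they only raise the levels, and cut-off oscillator states give matching upper bounds.

### 1. Away from the critical point

Let $\Omega$ consist of discs of radius $m^{-2/5}$ about the minima $x^*$. In the variable $\sqrt m(x-x^*)$, the form $Q$ on each disc is a non-degenerate oscillator plus $r(x^*)+V(x^*)$, with errors tending to zero. When there are two discs, symmetry gives them the same oscillator levels and the same $r(x^*)$.

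The gap thus tends to the least of the oscillator gap, the gap of $V$ in the favoured well and, if there are two wells, $(t_f-t_b)B$. Each is positive.

### 2. Near the critical point

Let $\gamma\to\gamma_c$, and put $u=x_0-x_1$ and $z=x_0+x_1$. Since $\partial_z^2e>0$, the minimum of $e$ at fixed small $u$ lies on an even analytic curve $z=\zeta(u)$. The coordinates $u$ and $v=z-\zeta(u)$ have constant Jacobian, and

$$e=f(u^2)+\kappa(u,v)v^2,$$

with $f$ analytic and $\kappa>0$ even in $u$.

For $\gamma>\gamma_c$ the minima lie at $u=\pm u_*$, with $u_*\asymp t_f-t_b$. Their Hessian determinant is comparable to $u_*^2f''(u_*^2)$. Equation (6) then shows that $f''(0)=:2\kappa'>0$ at $\gamma_c$. Hence $f'$ has a unique small zero $\tau$, of either sign, and $\tau\to0$. Integrating $f'$ gives, for $u\to0$,

$$f(u^2)-e_{\min}=(1+o(1))\,\Phi_0(u),\qquad \Phi_0=\kappa'\big[(u^2-\tau)^2-\min(\tau,0)^2\big].$$

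Take $\Omega=\{m\Phi_0<\Lambda\}\times\{mv^2<\Lambda\}$, and put

$$\epsilon=|\tau|^{1/2}+m^{-1/3},\qquad \rho=|\tau|+m^{-2/5}=o(\epsilon).$$

On $\Omega$ we have $u^2+|v|=O(\rho)$. A smooth function that is even in $u$ therefore equals its value at $u=v=0$, marked by a star, up to $O(\rho)$.

*Kinetic term.* The coefficients of $|\Psi_u|^2/m$ and $|\Psi_v|^2/m$ are even and equal $2\beta_*+O(\rho)$. The mixed coefficient is odd, hence $O(\sqrt\rho)$. The mixed term is thus bounded by

$$\frac Cm\Big(\sqrt{\rho/\epsilon}\,|\Psi_u|^2+\sqrt{\rho\epsilon}\,|\Psi_v|^2\Big).$$

*Impurity.* We have $V=V_*+uV'+O(\rho)$, with $V'=\gamma(M_1-M_0)/2$. Let $P$ project on the simple ground-state of $V_*$, and write $PV'P=-\mu P$. Cauchy–Schwarz on the off-diagonal blocks gives

$$V\ge U_*-\mu uP+c(1-P)-C\rho,\qquad PVP=(U_*-\mu u+O(\rho))P.$$

The numerator of (8) is $2\mu u_*+O(u_*^2)$ near $s_c$. So $\inf B>0$ implies $\mu\to\mu_c>0$.

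*Separation.* These estimates bound $Q$ above and below by forms in which $u$ and $v$ separate. In $v$, both contain the same oscillator, multiplied by $1\pm o(\epsilon)$. Exciting this oscillator, or leaving the range of $P$, costs at least $c$. Up to a common shift and an error $o(\epsilon)$, the two lowest levels of $Q$ therefore lie between those of

$$(1\pm o(1))\Big[-\frac{2\beta_*}m\partial_u^2+m\Phi_0(u)\Big]-\mu u. \tag{C1}$$

Pass to a subsequence on which $\theta=m^{2/3}\tau$ has a limit.

- **Finite limit.** Put $u=m^{-1/3}y$. In units of $m^{-1/3}$, the levels tend to those of $-2\beta_*\partial_y^2+\kappa'(y^2-\theta)^2-\mu_cy$ on the line, up to a shift. This operator has discrete, simple spectrum.
- **$\theta\to-\infty$.** Put $u=(m^2|\tau|)^{-1/4}y$. In units of $|\tau|^{1/2}$, the quartic and linear coefficients are $O(|\theta|^{-3/2})$ and $O(|\theta|^{-3/4})$. The levels tend to those of $-2\beta_*\partial_y^2+2\kappa'y^2$.
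- **$\theta\to+\infty$.** Put $u=\sqrt\tau\,y$ and $\hbar=\theta^{-3/2}$. In units of $\sqrt\tau$, the operator is $-2\beta_*\hbar\partial_y^2+\kappa'(y^2-1)^2/\hbar-\mu y$. For $|y|>2$, the linear term is absorbed in the factor $1\pm o(1)$. The harmonic approximation gives two identical oscillator ladders, offset by $2\mu_c$.

In each case both signs in (C1) have the same limiting levels, with a positive gap in units comparable to $\epsilon$. The error in the Lemma is $o(\epsilon)$. Hence the gap of $K$ is at least $c\epsilon\ge cm^{-1/3}$.

## Appendix D: The gap at the end of the anneal

Now let $\gamma\to\infty$ at any rate, so that $s\to1$. We work in the full Hilbert space and write $\alpha=\alpha_0$. Then

$$\alpha=O(\gamma/m^2),\qquad x_f\to\tfrac12,\qquad h_f,\ \beta(x_b)=O(1/\gamma).$$

Choose a fixed smooth partition $\chi_0^2+\chi_1^2+\chi_2^2=1$. For $a=0,1$, let $\chi_a$ be supported on $N_a\ge m/40$. Let $\chi_2$ be supported on $N_0,N_1\le m/20$. The remainder in (B1) is $O(1/m)$.

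**Region 2.** The one-spin ground energy at $t=1/4$ gives

$$-X\ge-\tfrac14-\tfrac{15}4\cdot\tfrac{1+Z}2. \tag{D1}$$

In this region, therefore, $K\ge-7m/8-m\alpha/10-C(1+\alpha)$. Putting the bulk of $G_0$ in $|+\rangle$ and emptying all other vertices shows that $E_0\le-m-m\alpha/2$. So $K\ge E_0+cm(1+\alpha)$ here.

**Regions $a=0,1$.** Label side $a$ by $f$ and the other side by $b$. Use the identity

$$\lambda N_fN_b=h_fN_f+h_bN_b-m\gamma x_fx_b+\lambda(N_f-mx_f)(N_b-mx_b).$$

Let $\nu(h)=(h-\sqrt{4+h^2})/2$ be the one-spin ground energy. Let $\mathcal N_f$ and $\mathcal N_b$ count excited bulk spins relative to the fields $h_f-\alpha_a$ and $h_b$. The terms of $K$ involving only the bulk equal

$$C_0+m\nu(h_f-\alpha_a)+\tilde\omega\mathcal N_f+\omega_b\mathcal N_b+D(N_b-mx_b)+o(1). \tag{D2}$$

Here $C_0=-mt_b-m\gamma x_fx_b$ is the same in both regions, and

$$\tilde\omega=(1+o(1))\sqrt{4+\alpha_a^2},\qquad D=\lambda(N_f-mx_f)-\alpha_b.$$

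Let $S$ be the sum of the lowering operators for the excitations on the blocked side. Then

$$N_b-mx_b=(1-2x_b)\mathcal N_b+\beta(x_b)(S+S^\dagger),\qquad S^\dagger S\le m\mathcal N_b,\qquad SS^\dagger\le m(\mathcal N_b+1).$$

The same decomposition holds on the free side, where the one-spin occupation differs from $x_f$ by at most $\min(1,\alpha)\le\sqrt\alpha$. Since $\mathcal N_f\le m$, it gives

$$D^2\le C\lambda^2m\,(\mathcal N_f+1+m\alpha).$$

On $N_f\ge m/40$ we have $D\ge\gamma/50-h_b$, and $D$ commutes with $\mathcal N_b$ and $S$. As $\omega_b\ge h_b$, the coefficient of $\mathcal N_b$ in (D2) is at least $\gamma/50$. By Cauchy–Schwarz,

$$\beta(x_b)D(S+S^\dagger)\ge-\frac\gamma{100}\mathcal N_b-\frac C\gamma(\mathcal N_f+1+m\alpha),$$

and $m\alpha/\gamma=O(1/m)$.

The terms involving the impurity are at least $-\sum_IX_i+sH_c-\alpha_aM_f+\gamma M_b/50$. Let $\Pi$ project on $M_b=0$. The blocks between $\Pi$ and $1-\Pi$ are bounded, so this operator is at least $A_a(\alpha_a)\Pi+\gamma(1-\Pi)/100-o(1)$.

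Altogether, $K\ge K_a-o(1)$ on region $a$, where

$$K_a=C_0+m\nu(h_f-\alpha_a)+(1-o(1))\sqrt{4+\alpha_a^2}\,\mathcal N_f+\frac\gamma{100}(\mathcal N_b+1-\Pi)+A_a(\alpha_a)\Pi .$$

Its lowest level is $\mathcal E_a=C_0+m\nu(h_f-\alpha_a)+\min A_a(\alpha_a)$.

**Combining the regions.** In the ground-state $\phi$ of $K_0$, the term containing $D$ in (D2) has zero mean, and $\langle\lambda N_bM_f\rangle=O(h_f)$. Thus $E_0\le\mathcal E_0+o(1)$.

We have $\nu'\ge x_f$ below $h_f$, and $\alpha_0-\alpha_1\ge\alpha\,\delta W/(1+\delta W)$. For large $m$, therefore,

$$\mathcal E_1-\mathcal E_0\ge B(1)+mx_f(\alpha_0-\alpha_1)-C\alpha\ge B(1)+cm\alpha.$$

Define

$$\Gamma=\min\big\{\sqrt{4+\alpha^2},\ \operatorname{gap}A_0(\alpha),\ B(1)+cm\alpha\big\},$$

omitting the middle entry if $I_0$ is empty. No coupling inside $G_0$ is positive, so Perron–Frobenius gives $\operatorname{gap}A_0(\alpha)>0$ for every $\alpha\ge0$. This gap is continuous and at least $\alpha-C$. Hence $\Gamma\ge c(1+\alpha)$. If there are no couplings inside $G_0$, then also $\Gamma\ge\alpha$.

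By (B1), every state orthogonal to the single vector $\chi_0\phi$ has energy at least $E_0+(1-o(1))\Gamma$. By min–max, the gap of $K$ is at least $(1-o(1))\Gamma$. Since $(1-s)\alpha=s\Delta_p$ and $s\to1$, both claims of Theorem 1(a) follow. $\blacksquare$

## Appendix E: Exponential closing for negative bias

We may assume that the ground-state $\psi$ is simple on $[s_1,1]$, since otherwise $\Delta_{\min}=0$. It is then continuous in $s$ and lies in $\mathcal S$. Put $U_0=U(0,0)$. No constant below depends on the strengths of the couplings inside $G_1$.

**The ground-state changes wells.** Let $P_+$ project on $N_0>N_1$, and let $q_+=\|P_+\psi\|^2$. At $s=1$, $q_+=1$.

At $s_1$, product trial states show that both $\psi$ and the ground-state of $K_{\rm bulk}$ have bulk energy at most $me_{\min}+C$. By (B2), both concentrate at the two minima. The Lipschitz constant of $V$ in $x$ does not depend on $H_c$. Therefore

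$$E_0\ge\min K_{\rm bulk}+q_+U(h_f,h_b)+(1-q_+)U(h_b,h_f)-o(1).$$

The bulk ground-state is symmetric under exchange of the two sides. Cut it with a smooth mirror-symmetric partition, keep the half in well 1, and attach the impurity ground-state for that well. By (B1),

$$E_0\le\min K_{\rm bulk}+U(h_b,h_f)+o(1).$$

Since $B(s_1)\le-\eta$, these bounds force $q_+=o(1)$ at $s_1$. Hence $q_+=1/2$ at some $s\in(s_1,1)$.

**The wells are separated by a barrier.** We claim that there is a constant $u_0>0$ such that, for all $s\in[s_1,1)$, states in $\mathcal S$ supported on $|x_0-x_1|\le u_0$ have energy at least $E_0+cm$.

First let $\gamma\ge\gamma_1$, a large constant. With $y=\min(x_0,x_1)$, we have $x_0+x_1\le2y+u_0$ and $x_0x_1\ge y^2$. Using (D1) and minimising over $y$ gives

$$K\ge U_0-C\alpha-m\big[\tfrac12+(4+\alpha)u_0+(4+\alpha)^2/\gamma\big].$$

As a trial state, empty $G_0$, put the bulk of $G_1$ in $|+\rangle$, and optimise over $I_1$. This gives $E_0\le U_0+C-m-m\alpha_1/2$. Since $\alpha\le C\alpha_1$ and $\alpha/\gamma\to0$, the claim follows for large $\gamma_1$ and small $u_0$.

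For $\gamma\le\gamma_1$, the parameter $\gamma$ stays a fixed distance above $\gamma_c$. So $\Phi\ge c$ on a sufficiently narrow strip. The claim then follows from (B2), $V\ge U_0$ and $E_0\le me_{\min}+U_0+C$.

**The gap is exponentially small.** Let $P_l$ project on $|N_0-N_1|\le l$, and let $q_l=\|P_l\psi\|^2$. The bulk driver changes $N_0-N_1$ by one and has norm $2m$. For $1\le l\le u_0m$, the barrier and the eigenvalue equation give

$$cm\,q_l\le-\langle P_l\psi|K|(1-P_l)\psi\rangle\le2m\sqrt{(q_l-q_{l-1})(q_{l+1}-q_l)}\le m(q_{l+1}-q_{l-1}).$$

Thus $q_{l+1}\ge(1+c)q_{l-1}$, and so $q_1\le e^{-c'm}$. Finally,

$$\frac{\Delta(s)}{1-s}\,q_+(1-q_+)\le\langle P_+\psi|K-E_0|P_+\psi\rangle=-\langle P_+\psi|K|(1-P_+)\psi\rangle\le2mq_1 .$$

At the point where $q_+=1/2$, this gives $\Delta(s)\le8m\,e^{-c'm}$ and proves Theorem 1(b). $\blacksquare$
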